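\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,natbib,hyperref}
\bibpunct{(}{)}{;}{a}{,}{,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\xhdr}[1]{\par\vspace{2mm}\noindent{\bf #1}\ }
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\SB}{U_{\mathrm{SB}}}
\newcommand{\FB}{U_{\mathrm{FB}}}
\newcommand{\LIN}{U_{\mathrm{lin}}}
\newcommand{\POST}{U_{\mathrm{posted}}}
\allowdisplaybreaks

\title{The Exact Price of Double Marginalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal signs a contract with an intermediary, who then runs a profit-maximizing mechanism to recruit one of $n$ agents. The price of double marginalization (PoDM) is the factor that the principal loses by not running the mechanism herself. For identical agents with a monotone hazard rate (MHR), Bai, Feng, Liu, Ma and Xiao placed its worst case in $[\e,3.033]$, and in $[\e,3.448]$ when the intermediary posts an anonymous price.

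We close both gaps and remove the assumption of identical agents. First, the tight PoDM is $\e$ for every $n$. Second, for non-identical MHR agents with a common expected reward, each of whom is worth her cost with probability at least $\delta$, the tight PoDM is exactly $4+\ln(1/\delta)$. At $\delta=1$ the best previous bound was $2.62\e\approx7.12$. Expected rewards that differ by a factor $H$ add at most $\ln H$, even with linear contracts, and this is asymptotically exact. We obtain the corresponding exact constants for every degree of strong regularity. Third, under anonymous pricing the tight PoDM is not $\e$, but an explicit constant between $2.89$ and $2.90$.
\end{abstract}

\section{Introduction}

An employer who hires through a crowdsourcing platform does not choose the worker. She offers the platform a share of the reward, and the platform decides whom to recruit and what to pay. Each keeps a margin, so some tasks that they would jointly find profitable are left undone. This is the double marginalization of \citet{Spe50}.

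\citet{BFLMX25} model this market as a game between a principal, an intermediary and agents with private costs. They compare the principal's equilibrium utility with her utility from an optimal direct mechanism, and with the optimal welfare. The two ratios are the \emph{price of double marginalization} (PoDM) and the \emph{price of anarchy} (PoA). For identical MHR agents, their Theorem~4.2 shows that the tight PoA is $\e^2$ and that the tight PoDM lies in $[\e,3.033]$. They leave heterogeneous agents open. In an auction model with the same objective, \citet{LRTWZ26} determine the PoDM up to a constant factor for non-identical, nonnegative, strongly regular values. These results lead to two questions.
\begin{quote}
\emph{Exactly how much can the intermediary cost the principal? How much more can it cost when the agents differ?}
\end{quote}

\subsection{Our Contributions and Techniques}

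An agent's \emph{contribution} is her expected reward minus her cost. We consider $\beta$-strongly regular contributions, where $\beta\in(0,1]$ and $\beta=1$ is the MHR case. Let $\Gamma=\beta^{-1/(1-\beta)}$, with $\Gamma=\e$ at $\beta=1$. Table~\ref{tab} lists the main results.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Contributions & Previous bounds & Tight PoDM\\
\midrule
i.i.d.\ MHR & $[\e,\,3.033]^{a}$ & $\e$\\
i.i.d.\ $\beta$-strongly regular & $[\Gamma,\,\frac{\e}{\e-1}\Gamma]^{b}$ & $\Gamma$\\
non-identical, nonnegative, MHR & $[\e,\,2.62\e]^{a,b}$ & $4$\\
non-identical, nonnegative, $\beta$-strongly regular & $[\Gamma,\,2.62\Gamma]^{b}$ & $1+1/\beta+2\ln\Gamma$\\
regular, supported in $[1,\kappa]$ & $\Theta(\log\kappa)$ if i.i.d.$^{a}$ & root $\rho\ge1$ of $\rho=1+\ln(\kappa\rho)$\\
i.i.d.\ MHR, anonymous pricing & $[\e,\,3.448]^{a}$ & $C_\infty\in(2.89,2.90)$\\
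\bottomrule
\end{tabular}
\caption{The worst-case PoDM with a common expected reward. $^a$\citet{BFLMX25}. $^b$\citet{LRTWZ26}.}
\label{tab}
\end{table}

\xhdr{Identical agents.}
The tight PoDM is $\Gamma$ for every market size (Theorem~\ref{thm:iid}). Both earlier analyses pass through the revenue of anonymous pricing, and so inherit its gap to the optimal auction. We work directly with the distribution of the largest virtual value. Strong regularity becomes a condition on the mean residual life of the virtual value, and this condition survives taking i.i.d.\ maxima.

\xhdr{Heterogeneous agents.}
Our main result, Theorem~\ref{thm:main}, allows the agents to differ in both their cost and their outcome distributions. Its bound is attained exactly when expected rewards coincide. In the extremal market, one generalized Pareto agent supplies the upper tail, and a few others make the principal indifferent over a whole interval of contracts. If agents may be worth their cost with arbitrarily small probability, the PoDM is $\Theta(n)$ (Theorem~\ref{thm:n}). We also determine both ratios exactly for regular distributions of bounded support (Theorem~\ref{thm:reg}).

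\xhdr{Intermediary with anonymous pricing.}
For each $n$, shifted exponential distributions are the worst MHR distributions. This yields the exact PoDM for each $n$, and its supremum is the large-market limit (Theorem~\ref{thm:ap}). Restricting the intermediary to a posted price thus strictly worsens the principal's guarantee.

\subsection{Related Work}

\xhdr{Auctions with intermediaries.}
\citet{ABGP22} give revenue guarantees for a seller who reaches i.i.d.\ buyers through intermediaries. In the seller-first model of \citet{LRTWZ26}, the seller's optimal revenue is the quantity \eqref{eq:vvp} below, with nonnegative values. Theorems~\ref{thm:iid} and~\ref{thm:main} therefore replace their factors $\frac{\e}{\e-1}\Gamma$ and $2.62\Gamma$ by the optimal ones. The single-agent lower bound $\Gamma$ is theirs for $\beta<1$. The lower bound $\e$ for every $n$ is due to \citet{BFLMX25}.

\xhdr{Distribution classes.}
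Strong regularity was introduced by \citet{CR14}. \citet{AE86} proved that decreasing mean residual life is preserved by i.i.d.\ maxima, which is the case $\beta=1$ of our Lemma~\ref{lem:max}. \citet{FJ24} treat maxima of non-identical MHR values through an averaged hazard rate, and our tail estimate for virtual values is in that spirit. Factoring a prescribed distribution of the maximum into MHR distributions also appears in the lower bounds of \citet{CJLZ25}.

\xhdr{Linear contracts.}
\citet{DRT19} show that linear contracts can lose a factor linear in the number of actions, or logarithmic in the spread of rewards. For unequal rewards we use their upper-envelope viewpoint and their idea of equal-revenue instances.

\section{Preliminaries}

\subsection{The Three-Party Model}

We use the model of \citet{BFLMX25}. Agent $i\in[n]$ has a public distribution over outcomes, with expected reward $r_i>0$, and a private cost $c_i\ge0$. The contributions $w_i=r_i-c_i\sim F_i$ are independent. The principal offers a contract, which gives the intermediary a nonnegative fraction of the reward of each outcome. The intermediary then runs her optimal truthful and individually rational mechanism to select at most one agent. Ties are broken in the principal's favor.

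Let $\phi_i(v)=v-(1-F_i(v))/F_i'(v)$ be the virtual value function, and put $X_i=\phi_i(w_i)$. A \emph{linear} contract leaves the principal the same share $s$ of every reward. The intermediary then selects an agent $i(s)$ maximizing $X_i-sr_i$, provided that this maximum is nonnegative (\citealp{Mye81}; \citealp[Section~3]{BFLMX25}). The principal receives
\[
U(s)=s\,\E[r_{i(s)}],
\]
where $r_{i(s)}=0$ if nobody is selected. We use this formula for all $s\ge0$. It vanishes for $s>1$ because $X_i\le w_i\le r_i$. Let $\LIN=\sup_sU(s)$. If all $r_i$ are equal, then
\begin{equation}\label{eq:vvp}
\LIN=\sup_{t\ge0}\ t\cdot\Pr[\max\nolimits_iX_i\ge t].
\end{equation}
Let $U^*$ be the principal's utility from an optimal contract. The benchmarks and ratios are
\[
\SB=\E[\max\nolimits_iX_i^+],\qquad \FB=\E[\max\nolimits_iw_i^+],\qquad
\mathrm{PoDM}=\frac{\SB}{U^*},\qquad \mathrm{PoA}=\frac{\FB}{U^*}.
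\]
We have $\LIN\le U^*\le\SB$. Our upper bounds in Section~\ref{sec:podm} hold with $\LIN$ in place of $U^*$. Our lower bounds use a single outcome with positive reward, so that $U^*=\LIN$. The \emph{tight} ratio of a class of instances is the supremum over that class.

\subsection{Assumptions and Notations}

Each $F_i$ is supported on an interval, possibly a single point, with right endpoint $\bar w_i>0$. It has a density apart from a possible atom at $\bar w_i$, and we set $\phi_i(\bar w_i)=\bar w_i$. It is \emph{regular}, meaning that $\phi_i$ is nondecreasing. It is \emph{$\beta$-strongly regular} if $\phi_i(v)-\beta v$ is nondecreasing. We call $\Pr[w_i\ge0]$ the \emph{quality} of agent $i$.

Throughout, $\lambda=1-\beta$ and
\[
B(u)=(\beta+\lambda u)^{-1/\lambda},
\]
with $B(u)=\infty$ when $\beta+\lambda u\le0$. Formulas at $\lambda=0$ are read as limits, so there $B(u)=\e^{1-u}$. Note that $B(0)=\Gamma$ and $B(1)=1$. The inequalities $\lambda\le\frac{2\lambda}{1+\beta}\le\ln\frac1\beta\le\frac\lambda\beta$ give
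\begin{equation}\label{eq:const}
\e^\beta\le\beta\Gamma\le\e,\qquad \beta\Gamma^2\ge\e^2 .
\end{equation}

\section{The Price of Double Marginalization}\label{sec:podm}

\subsection{Comparison for Identical Agents}

\begin{theorem}\label{thm:iid}
For every $n\ge1$, with a common expected reward and i.i.d.\ $\beta$-strongly regular contributions, the tight PoDM is $\Gamma$ and the tight PoA is $\Gamma^2$. In particular, the tight PoDM for MHR agents is $\e$.
\end{theorem}

\xhdr{Proof overview of Theorem~\ref{thm:iid}.}
Strong regularity bounds the slope of $\E[X_i\mid X_i\ge t]$ by $1/\beta$. The AM--GM inequality passes this bound to $\max_iX_i$. For any variable obeying the bound, some price extracts a $1/\Gamma$ fraction of its expected positive part. The proof is in Appendix~\ref{app:iid}.

\subsection{Comparison for Heterogeneous Agents}

\begin{theorem}\label{thm:main}
Let $\beta,\delta\in(0,1]$ and $H\ge1$, and define
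\[
D=1+\frac1\beta+\ln\frac{\Gamma^2}{\delta}.
\]
Consider instances with any number of $\beta$-strongly regular agents, each of quality at least $\delta$, and with $\max_ir_i\le H\min_ir_i$.
\begin{enumerate}
\item[(i)] Every instance has $\mathrm{PoDM}\le D+\ln H$ and $\mathrm{PoA}\le\Gamma(D+\ln H)$.
\item[(ii)] For $H=1$, some instance has $\mathrm{PoDM}=D$.
\item[(iii)] For fixed $\beta$ and $\delta$, the tight PoDM is $D+\ln H-o(1)$ as $H\to\infty$.
\end{enumerate}
\end{theorem}

\xhdr{Implications of Theorem~\ref{thm:main}.}
For MHR agents, $D=4+\ln(1/\delta)$. With nonnegative contributions, heterogeneous costs thus raise the PoDM from $\e$ to exactly $4$, and our extremal instance has four agents. For fixed $\delta$ we have $D/\Gamma\to1$ as $\beta\to0$, so the relative effect of heterogeneous costs vanishes for heavy tails.

The theorem also bears on the form of the contract. Linear contracts are optimal when outcome distributions coincide \citep[Theorem~3.1]{BFLMX25}. Since (i) holds for $\LIN$, they are within a factor $D+\ln H$ of optimal for arbitrary outcome distributions.

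The bounds on $\SB$ in terms of \eqref{eq:vvp} extend to the unbounded values allowed by \citet{LRTWZ26}. Capping values at $Z$ raises \eqref{eq:vvp} by at most $\sum_iZ\Pr[w_i\ge Z]$. This tends to zero because the means are finite, and Fatou's lemma handles $\SB$.

\xhdr{Proof overview of Theorem~\ref{thm:main}.}
Normalize $\LIN=1$. The benchmark $\SB$ is the integral of $U(s)/s$. Up to the share at which the principal keeps $T=\Gamma^2/\delta$ of the smallest reward, this integral is at most $1+\ln(TH)$. At that share, each agent is acceptable with probability at most $1/T$. Falling from $\delta$ to $1/T$ forces a large hazard rate, which bounds the rest of the integral by $1/\beta$. For (ii), we write the distribution that makes every step tight as a telescoping product of feasible distributions. The proof is in Appendix~\ref{app:main}.

Without bounds on the quality or the rewards, the market size governs the loss.

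\begin{theorem}\label{thm:n}
For $n$ independent $\beta$-strongly regular agents with a common expected reward, the tight PoDM is $n\Gamma$ and the tight PoA is $n\Gamma^2$. With arbitrary expected rewards, the two ratios are at most $4n\Gamma$ and $4n\Gamma^2$.
\end{theorem}

The proof is in Appendix~\ref{app:n}.

\subsection{Comparison under Regular Distributions}

For identical regular agents, \citet[Theorem~4.1]{BFLMX25} obtain the orders $\Theta(\log\kappa)$ and $\Theta(\log^2\kappa)$. The exact values need no assumption of identical costs.

\begin{theorem}\label{thm:reg}
Let $\kappa\ge1$, and let $\rho\ge1$ solve $\rho=1+\ln(\kappa\rho)$. With a common expected reward and independent regular contributions supported in $[1,\kappa]$, the tight PoDM is $\rho$ and the tight PoA is $(1+\rho^2)/2$.
\end{theorem}

The proof is in Appendix~\ref{app:reg}.

\section{Intermediary with Anonymous Pricing}

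Suppose now that the agents are identical, with MHR distribution $F$, and that the intermediary must post one price. For $q\in(0,1)$, let $z(q)$ be the upper $q$-quantile of $\max_iw_i$. Let $\phi^{(n)}$ be the virtual value function of $F^n$. By \citet[Theorem~5.1]{BFLMX25}, the principal's optimal utility is
\begin{equation}\label{eq:post}
\POST=\sup_{q}\ q\cdot\phi^{(n)}(z(q)).
\end{equation}
The PoDM in this setting is $\SB/\POST$.

Let $\theta_n$ be uniform on $\{0,\frac1n,\dots,\frac{n-1}n\}$, and let $\theta_\infty$ be uniform on $[0,1]$. For $C>1$ and $q\in[0,1]$, define
\begin{gather*}
a_{n,j}=\E\Big[\frac{\theta_n(\theta_n+1)\cdots(\theta_n+j-1)}{j!}\Big],\qquad
d_j(C)=\frac{(j+1)^2C^{-j}-1}{j(j+1)},\\
\Delta_n(C,q)=1-\ln C+\sum_{j\ge1}a_{n,j}\,d_j(C)\,q^j .
\end{gather*}

\begin{theorem}\label{thm:ap}
For $1\le n\le\infty$, the equation $\max_{q\in[0,1]}\Delta_n(C,q)=0$ has a unique root $C_n$. Under anonymous pricing, the tight PoDM for $n$ identical MHR agents is $C_n$. Moreover, $C_1=\e$ and
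\[
\sup_nC_n=\lim_{n\to\infty}C_n=C_\infty\in(2.89,\,2.90).
\]
\end{theorem}

\xhdr{Proof overview of Theorem~\ref{thm:ap}.}
If the direct mechanism recruits with probability $q$, the principal aims for probability $q/C$. Her shortfall is linear in the inverse hazard rate, with a weight that changes sign only at $q/C$. A constant hazard rate is therefore the worst case, and $\Delta_n$ measures its shortfall. The proof is in Appendix~\ref{app:ap}.

\section{Conclusions and Future Work}

We have found the exact PoDM for identical agents, for heterogeneous costs, and for anonymous pricing with identical MHR agents. Some constants remain open. We do not know the exact PoDM for a fixed spread $1<H<\infty$, or the best factor in place of $4$ in Theorem~\ref{thm:n}. We also do not claim that the PoA bound in Theorem~\ref{thm:main} is tight.

\appendix
\section{Missing Proofs}

For a random variable $X$ with finite essential supremum $\tau$, write
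\[
S(t)=\Pr[X\ge t],\qquad \Pi(t)=\E[(X-t)^+]=\int_t^\infty S,\qquad \mu(t)=\frac{\Pi(t)}{S(t)}\quad(t<\tau).
\]
A subscript $i$ refers to $X_i$. Call $X$ \emph{admissible} if, on $(-\infty,\tau)$, the function $S$ is locally Lipschitz and $-\beta S'\Pi\le S^2$ almost everywhere. Since $\mu'=-1-S'\Pi/S^2$, this inequality says that $\mu'\le\lambda/\beta$. Admissibility is invariant under translation.

\subsection{Proof of Theorem~\ref{thm:iid}}\label{app:iid}

\begin{lemma}\label{lem:agent}
If $w$ is $\beta$-strongly regular, then $X=\phi(w)$ is admissible with $\tau=\bar w$. Moreover, for $y\le t<\bar w$,
\begin{equation}\label{eq:tail}
\Pr[w\ge y]\le S(t)\,B\Big(\frac{y-t}{\mu(t)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $v$ in the support we have the standard identity $\E[\phi(w)\mathbf 1\{w\ge v\}]=v\Pr[w\ge v]$. It gives $\Pi(t)\ge(v-t)\Pr[w\ge v]$, so $\Pi(t)>0$ for $t<\bar w$ and $\tau=\bar w$.

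Let $z(t)=\inf\{v:\phi(v)\ge t\}$. Then $S(t)=\Pr[w\ge z(t)]$, and the identity gives $z(t)=t+\mu(t)$. Strong regularity makes $z$ Lipschitz with constant $1/\beta$. Hence $S=\Pi/\mu$ is locally Lipschitz and $\mu'\le1/\beta-1=\lambda/\beta$.

Now fix $t$, and write $z=z(t)$ and $\mu=\mu(t)$. For $v<z$ in the support, $\phi(v)\le t-\beta(z-v)$. So the inverse hazard rate $v-\phi(v)$ is at least $\beta\mu+\lambda(v-t)$. If the right side of \eqref{eq:tail} is finite, this lower bound is positive on $[y,z]$, and
\[
\ln\frac{\Pr[w\ge y]}{S(t)}\le\int_y^{t+\mu}\frac{\dd v}{\beta\mu+\lambda(v-t)}=\ln B\Big(\frac{y-t}\mu\Big).\qedhere
\]
\end{proof}

Taking $y=t$ recovers the bound $\Pr[X\ge t\mid w\ge t]\ge1/\Gamma$ of \citet{CR14}. For independent agents, conditioning on the first $i$ with $w_i\ge t$ gives $\Pr[\max_iw_i\ge t]\le\Gamma\Pr[\max_iX_i\ge t]$. Integration yields a familiar inequality (see \citealp{DRY15} for the MHR case):
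\begin{equation}\label{eq:fb}
\FB\le\Gamma\,\SB .
\end{equation}

\begin{lemma}\label{lem:price}
If $X$ is admissible, then $\E[X^+]\le\Gamma\sup_{t\ge0}tS(t)$.
\end{lemma}

\begin{proof}
We may assume $\tau>0$. The function $\mu$ is continuous, with $\mu(0)>0$ and $\mu(t)\le\tau-t$. So some $t\in(0,\tau)$ satisfies $t=\beta\mu(t)$. For $0\le x\le t$ we have $\mu(x)\ge\mu(t)-\frac\lambda\beta(t-x)=t+\frac\lambda\beta x$. Therefore
\[
\ln\frac{\Pi(0)}{\Pi(t)}=\int_0^t\frac{\dd x}{\mu(x)}\le\frac\beta\lambda\ln\frac1\beta=\ln(\beta\Gamma).
\]
Since $\Pi(t)=tS(t)/\beta$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:max}
The maximum of $n$ independent copies of an admissible variable is admissible.
\end{lemma}

\begin{proof}
The maximum has $\hat S=1-(1-S)^n$, which is locally Lipschitz, and $\hat\Pi\le n\Pi$. By AM--GM,
$\hat S=S\sum_{j<n}(1-S)^j\ge nS(1-S)^{(n-1)/2}$. Hence
\[
-\beta\hat S'\hat\Pi\le n^2(1-S)^{n-1}(-\beta S'\Pi)\le n^2(1-S)^{n-1}S^2\le\hat S^2.\qedhere
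\]
\end{proof}

\begin{example}[Pareto agent of scale $T\ge\Gamma^2$]\label{ex:pareto}
Let $\Pr[w\ge v]=\min\{1,\frac\Gamma TB(v/T)\}$ for $v\le Z$, with $w$ capped at a large level $Z$. Below the cap, $\phi(v)=\beta(v-T)$. The agent is thus $\beta$-strongly regular, and her quality is $\Gamma^2/T$. Put
\[
b(t)=\frac1TB\Big(\frac tT\Big),\qquad t_Z=\beta(Z-T).
\]
Then $S=b$ on $[0,t_Z]$ and $S=b(t_Z)$ on $[t_Z,Z]$. We have $\int_t^\infty b=(T+\lambda t/\beta)b(t)$ and $Z-t_Z=T+\lambda t_Z/\beta$. So the cap does not change $\Pi$ on $[0,t_Z]$.

The function $uB(u)$ on $[0,\infty)$ peaks at $u=1$ with value $1$, and it tends to $0$ at both ends. In particular $Zb(t_Z)\to0$. For large $Z$, therefore,
\[
\sup_t tS(t)=1,\qquad \Pi(0)=\Gamma,\qquad \Pi(T)=1/\beta .
\]
Also $\E[w^+]\to\Gamma^2$ as $Z\to\infty$. In all our examples, rewards are taken large enough to make costs nonnegative.
\end{example}

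\begin{proof}[Proof of Theorem~\ref{thm:iid}]
The three lemmas and \eqref{eq:vvp} give $\SB\le\Gamma\LIN$, and \eqref{eq:fb} gives $\FB\le\Gamma^2\LIN$.

For the lower bounds, take $n$ Pareto agents of scale $T$. A union bound gives $\LIN\le n$. Count only the profiles in which exactly one contribution is nonnegative. This gives $\SB\ge n\Gamma(1-\Gamma^2/T)^{n-1}$ and $\FB\ge n\E[w^+](1-\Gamma^2/T)^{n-1}$. Let $Z\to\infty$ and then $T\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

In this subsection $T=\Gamma^2/\delta$. Thus $D=1+\ln T+1/\beta$, and $\beta T\ge\e^2$ by \eqref{eq:const}.

\begin{proof}[Proof of part (i)]
Scale so that $\LIN=1$, and let $V(s)=\E[\max_i(X_i-sr_i)^+]$. For each realization, the expression inside is piecewise linear in $s$ with slope $-r_{i(s)}$. Moreover, $U(s)/s\le\min\{r_{\max},1/s\}$. With $s_1=T/r_{\min}$, this gives
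\begin{equation}\label{eq:envelope}
\SB=V(0)=\int_0^{s_1}\frac{U(s)}s\dd s+V(s_1)\le1+\ln(TH)+V(s_1).
\end{equation}
Put $t_i=s_1r_i\ge T$ and $q_i=S_i(t_i)$. At share $s_1$, somebody is selected whenever some $X_i\ge t_i$. Agent $i$ is selected if she is the only such agent. So $U(s_1)\le1$ implies
\begin{equation}\label{eq:two}
\prod_j(1-q_j)\ge1-\frac1T,\qquad \sum_it_iq_i\prod_{j\ne i}(1-q_j)\le1 .
\end{equation}

Fix $i$ with $\Pi_i(t_i)>0$, and let $x=Tq_i\in(0,1]$. By \eqref{eq:tail} with $y=0$, we have $B(-t_i/\mu_i(t_i))\ge\delta/q_i=\Gamma^2/x$. Inverting $B$ gives
\[
\frac{t_i}{\beta\mu_i(t_i)}\ge1+\beta\,\frac{1-x^\lambda}\lambda\ge1+\beta(1-x)\ge1+\frac{1-x}{T-1}=\frac{1-q_i}{1-1/T}.
\]
Here we used $x^\lambda\le1-\lambda(1-x)$ and $\beta(T-1)\ge1$. The first inequality of \eqref{eq:two} now yields
\[
\Pi_i(t_i)=q_i\mu_i(t_i)\le\frac1\beta\,t_iq_i\prod_{j\ne i}(1-q_j).
\]
By the second, $V(s_1)\le\sum_i\Pi_i(t_i)\le1/\beta$. Part (i) follows from \eqref{eq:envelope} and \eqref{eq:fb}.
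\end{proof}

For part (ii), we design the distributions of the virtual values and then recover the agents.

\begin{lemma}\label{lem:realize}
Let $0\le t_0<\tau<\infty$, and let $S:[t_0,\tau)\to(0,1]$ be continuously differentiable with $S(\tau-)=0$. Assume that $t_0=0$ or $S(t_0)=1$, and extend $S$ by $1$ on $[0,t_0)$ and by $0$ on $[\tau,\infty)$. Suppose that on $[t_0,\tau)$ the hazard rate $h=-S'/S$ is positive and piecewise smooth, with
\begin{equation}\label{eq:haz}
h'+\lambda h^2\ge0 .
\end{equation}
Then some $\beta$-strongly regular agent of quality $\min\{1,\Gamma S(0)\}$ has $\Pr[X\ge t]=S(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:haz}, $(1/h)'\le\lambda$, so $S(t+x)\le S(t)(1+\lambda h(t)x)^{-1/\lambda}$. Integrating over $x\ge0$ gives $h\mu\le1/\beta$. Thus $z(t)=t+\mu(t)$ has $z'=h\mu\in(0,1/\beta]$ on $[t_0,\tau)$.

Define $w$ by $\Pr[w\ge z(t)]=S(t)$. Its inverse hazard rate at $z(t)$ is $z'/h=\mu$. Hence $\phi(z(t))=t$ and $\phi'\ge\beta$. If $S(t_0)=1$, this defines a positive $w$ and we are done. Otherwise, put $\Pr[w\ge v]=\min\{1,S(0)B(v/z(0))\}$ for $v<z(0)$. On this part of the support, $\phi(v)=\beta(v-z(0))<0$. So $w$ is $\beta$-strongly regular, with the stated quality.
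\end{proof}

Condition \eqref{eq:haz} holds whenever $S$ is log-concave, and it is invariant under increasing affine changes of variable. The next lemma verifies it in the two remaining cases that we need.

\begin{lemma}\label{lem:calc}
Let $b$ be as in Example~\ref{ex:pareto}. Each of the following functions has a positive hazard rate satisfying \eqref{eq:haz}.
\begin{enumerate}
\item[(a)] $(1-u\e^{1-u})/(1+\sigma u)$, on $[\frac12,1)$ for every $\sigma>0$, and on $[0,1)$ if $0<\sigma\le\frac43$.
\item[(b)] $(1/t-b(t))/(1-b(t))$, on $[0.45\beta T,\,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in[0,1)$, put $x=1-u$, $p=\beta+\lambda u\in[\beta,1]$, $g=1-uB(u)$ and $\ell=-g'/g$. Then $g(1)=0$ and $-g'=\beta xB/p$. The logarithmic derivative of $B/p$ is $-(1+\lambda)/p\le-1$. Consequently
\begin{equation}\label{eq:ell}
\ell'=\ell\Big(\ell-\frac1x-\frac{1+\lambda}p\Big),\qquad
\ell\ge\frac{x}{\int_0^x(x-v)\e^{-v}\dd v}=\frac x{x-1+\e^{-x}}\ge\frac2x+\frac23 .
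\end{equation}
The last step follows from $(6-4x+x^2)\e^x-6-2x=\sum_{k\ge4}(k-2)(k-3)x^k/k!\ge0$. In particular,
\begin{equation}\label{eq:ell2}
\ell\Big(\ell-\frac1x-1\Big)\ge\frac2{x^2}-\frac29 .
\end{equation}

(a) Apply these formulas with $\lambda=0$. The hazard rate is $\ell+\sigma/(1+\sigma u)>0$. Its derivative is at least $2/x^2-2/9-\sigma^2/(1+\sigma u)^2$. This is at least $8-\frac29-4$ if $u\ge\frac12$, and at least $\frac{16}9-\sigma^2$ always. The function is therefore log-concave on the stated ranges.

(b) Use the variable $u=t/T\ge0.45\beta$. The function is proportional to $g/(u(1-b))$. Its hazard rate is $h=\ell+1/u+j>0$, where
\[
j=\frac b{p(1-b)},\qquad j'=-j\Big(\frac{1+\lambda}p+j\Big).
\]
Dropping the nonnegative terms $\lambda j^2+2\lambda\ell j$, we obtain
\[
h'+\lambda h^2\ge\ell\Big(\ell-\frac1x\Big)+\lambda\ell^2-\frac\beta{u^2}-j^2+(\ell+j)\Big(\frac{2\lambda}u-\frac{1+\lambda}p\Big).
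\]
The last bracket equals $\frac{2\lambda\beta x}{up}-\frac\beta p$, which is at least $\frac{2\lambda\beta x}{up}-1$. By \eqref{eq:ell}, $\ell x\ge2$ and $\ell^2\ge4/x^2+3$. Together with \eqref{eq:ell2}, these bounds give
\[
h'+\lambda h^2\ge\frac{2+4\lambda}{x^2}-\frac29+3\lambda-\frac{\beta(\beta-3\lambda u)}{u^2p}-(j+j^2).
\]
We estimate three terms.
\begin{itemize}
\item Since $x^2\le(1-0.45\beta)^2\le1-\frac23\beta$, we have $(2+4\lambda)/x^2\ge6$.
\item Since $3u\ge\beta$, we have $\beta-3\lambda u\le\beta^2$. The fraction containing it is thus at most $\beta^2/u^2<4.94$.
\item By \eqref{eq:const}, $b/p\le b(0)/\beta\le\e^{-\beta}$. Also $b\le1/t\le1/(0.45\e^2)$. Hence $j\le1.44\e^{-\beta}$.
\end{itemize}
It follows that $h'+\lambda h^2\ge0.83+3(1-\beta)-1.44\e^{-\beta}-1.44^2\e^{-2\beta}$. The right side is concave in $\beta$ and positive at $\beta=0$ and $\beta=1$.
\end{proof}

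\begin{proof}[Proof of part (ii)]
Let $\sigma_1=0.45\beta T-1$ and $\sigma_{k+1}=\sigma_k/2$. Let $N$ be the first index with $\sigma_N\le\frac43$, and then set $\sigma_{N+1}=0$ instead. On $t\ge0$, define $o_0=b/(1-b)$ and, for $1\le k\le N+1$,
\[
o_k(t)=\begin{cases}
\sigma_k^{-1}\exp\big(1-(t-1)/\sigma_k\big),&t\le1+\sigma_k,\\
1/(t-1),&1+\sigma_k<t\le T,\\
o_0(t),&t>T.
\end{cases}
\]
For $k=N+1$, the first line is read as $\infty$. For $k\le N$, the first two pieces are tangent at $1+\sigma_k$. Agent $0$ is the Pareto agent of scale $T$, who has quality $\delta$. Agents $k=1,\dots,N+1$ will come from Lemma~\ref{lem:realize}, applied to
\[
S_k=1-\frac{1+o_{k-1}}{1+o_k}.
\]
For $k=N+1$ we set $S_k=1$ on $[0,1]$ and use $t_0=1$. For the others we use $t_0=0$.

\xhdr{Strong regularity.}
Let $k\le N$. On $[0,1+\sigma_k]$,
\[
S_k=\frac{o_k}{1+o_k}\cdot\Big(1-\frac{o_{k-1}}{o_k}\Big).
\]
The first factor is a decreasing logistic function, so it is log-concave. We claim that $o_{k-1}/o_k$ is increasing and convex there. For $k\ge2$ it equals $\frac12\e^{(t-1)/\sigma_{k-1}}$. For $k=1$, the derivative
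\[
(\ln o_0)'=-\frac1{(\beta T+\lambda t)(1-b)}
\]
is increasing. It exceeds $-1/\sigma_1$ because $b\le1/\Gamma\le1/\e$. So $\ln(o_0/o_1)$ is increasing and convex, which proves the claim. The ratio is below $1$ at $1+\sigma_k$. Hence $S_k$ is positive and log-concave on $[0,1+\sigma_k]$, with a positive hazard rate.

On $[1+\sigma_1,T)$, the function $S_1$ is that of Lemma~\ref{lem:calc}(b). For $2\le k\le N+1$, the function $S_k$ on $[1+\sigma_k,1+\sigma_{k-1})$ is that of Lemma~\ref{lem:calc}(a), with $\sigma=\sigma_{k-1}$ and $u=(t-1)/\sigma$. Each $S_k$ tends to $0$ at the right end of this interval and vanishes afterwards. For $k\le N$, tangency makes the hazard rate continuous at $1+\sigma_k$. So Lemma~\ref{lem:realize} applies to every $S_k$.

\xhdr{Quality.}
Let $y=\e/(\beta T)$. By \eqref{eq:const}, $\delta/\Gamma=b(0)\le y\le1/\e$, so it suffices to show that $S_k(0)\ge y$. We have $\e^{1/\sigma_1}\ge1+1/\sigma_1$ and $1/(1+\sigma_1)=y/(0.45\e)\ge0.8y$. Therefore
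\[
o_1(0)\ge\frac{\e(1+\sigma_1)}{\sigma_1^2}\ge\frac y{0.45(1-0.8y)^2}\ge\frac{y(2-y)}{(1-y)^2}\ge\frac y{1-2y}.
\]
The third inequality follows from $0.45(2-y)\le0.95^2(1-y/4)^2$ and $0.95(1-y/4)(1-0.8y)\le1-y$. The fourth is equivalent to $1-3y+y^2\ge0$. All of these hold for $0<y\le1/\e$.

Thus $1+o_1(0)\ge(1-y)^{-2}$, while $1+o_0(0)\le(1-y)^{-1}$. This gives $S_1(0)\ge y$. For $2\le k\le N$ we have $o_k(0)\ge2o_{k-1}(0)$, so
\[
S_k(0)\ge\frac{o_{k-1}(0)}{1+2o_{k-1}(0)}\ge\frac{o_1(0)}{1+2o_1(0)}\ge y .
\]
Finally, $S_{N+1}(0)=1$.

\xhdr{The ratio.}
Let $M=\max_kX_k$. The product $\prod_k(1-S_k)$ telescopes, so $\Pr[M\ge t]=\min\{1,1/t\}$ for $0<t\le T$. For $t\ge T$, this probability is $S_0(t)$. By Example~\ref{ex:pareto}, $\LIN=1$ and $\SB=1+\ln T+1/\beta=D$. When $\beta=\delta=1$ we have $N=2$, so there are four agents.
\end{proof}

\begin{proof}[Proof of part (iii)]
Start from the instance of part (ii), with common reward $r$, and write $t=sr$. Let $K(y)=1-1/y$ on $[1,T]$ and $K(y)=1-b(y)$ beyond $T$. By taking the cap $Z$ large, we make $K$ the CDF of $M$ on any required bounded range. Fix a small $\varepsilon>0$. For $t\in[\varepsilon,1]$, define $y(t)\ge1$ by
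\[
\int_1^{y(t)}K=t-1-\ln t,\qquad\text{so that}\qquad -y'(t)=\frac{1-t}{tK(y(t))}\quad(t<1).
\]

Differentiating $\ln(-y')$ shows that $y$ is convex provided that $(1-t)^2K'(y)\le K(y)^2$. For $y\le T$, this says $y-1\ge1-t$, which follows from $y-\ln y=t-\ln t$. For $y\ge T$, it holds because $K'\le T^{-2}\le K^2$.

Let $\nu=1-y'$, a nonincreasing function, and let $H=\nu(\varepsilon)$. Take a finite grid in $[\varepsilon,1)$ that contains $\varepsilon$. For each grid point $x$, add an agent with expected reward $\nu(x)r$ and deterministic contribution $y(x)-xy'(x)$. Such agents are MHR and have quality $1$. At $t$, the intermediary compares $M$ with the tangent values $y(x)+(t-x)y'(x)$ of the new agents. Write $K_\varepsilon=K(y(\varepsilon))$. There are three ranges.
\begin{itemize}
\item For $t\ge1$, the tangent values are at most $1$, and $M>1$ almost surely. The principal's utility is unchanged.
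\item For $t\in[\varepsilon,1]$, as the grid is refined, her utility tends uniformly to $t(1-y'(t)K(y(t)))=1$.
\item For $t\le\varepsilon$, her utility is at most $\varepsilon H\le1/K_\varepsilon$.
\end{itemize}
The largest new contribution is $a=y(\varepsilon)+(1-\varepsilon)/K_\varepsilon$. Hence
\[
\SB=\E[\max\{M,a\}]=D+\int_1^aK\ge D-\ln\varepsilon .
\]
The tight PoDM at spread $H$ is thus at least $K_\varepsilon(D-\ln\varepsilon)$.

Now let $\varepsilon\to0$. We have $y(\varepsilon)\ge-\ln\varepsilon$, and $yb(y)\to0$ as $y\to\infty$. So $(1-K_\varepsilon)\ln\varepsilon\to0$. Also $1\le\varepsilon H\le1/K_\varepsilon$. The lower bound is therefore $D+\ln H-o(1)$. By continuity, $\nu(\varepsilon)$ takes every sufficiently large value.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:n}}\label{app:n}

By \eqref{eq:fb}, the upper bounds for the PoA follow from those for the PoDM.

\xhdr{Common reward.}
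By \eqref{eq:vvp} and Lemmas~\ref{lem:agent} and~\ref{lem:price}, $\SB\le\sum_i\Pi_i(0)\le n\Gamma\LIN$.

For the lower bounds, take Pareto agents of scales $L,L^2,\dots,L^n$. Send the caps, and then $L$, to infinity. Up to a term that vanishes with the caps, $\LIN\le\sup_t\sum_i(t/L^i)B(t/L^i)$. This tends to $1$, because $uB(u)\le1$ vanishes at both ends of $[0,\infty)$. All qualities tend to $0$. As in the proof of Theorem~\ref{thm:iid}, we get $\SB\ge n\Gamma-o(1)$ and $\FB\ge n\Gamma^2-o(1)$.

\xhdr{Arbitrary rewards.}
Order the agents so that $r_1\le\dots\le r_n$, and let $K_k$ be the CDF of $\max\{0,X_1,\dots,X_k\}$. Fix $y\ge0$ and $t>0$, and use the share $s=t/r_k$. If $X_k>y+t$ and $X_i\le y$ for all $i<k$, then an agent of index at least $k$ is selected. Hence $\LIN\ge K_{k-1}(y)\,t\Pr[X_k-y>t]$. Applying Lemma~\ref{lem:price} to $X_k-y$ gives
\[
K_{k-1}(y)\,\Pi_k(y)\le\Gamma\LIN .
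\]
Let $\xi$ be uniform on $(0,1)$, and let $Y$ be the $\xi$-quantile of the CDF $K_{k-1}^2$. Then $K_{k-1}(Y)\ge\sqrt\xi$, and
\[
\int_0^\infty(K_{k-1}^2-K_k^2)\le2\int_0^\infty K_{k-1}^2S_k=2\E[\Pi_k(Y)]\le2\Gamma\LIN\,\E[\xi^{-1/2}]=4\Gamma\LIN .
\]
Summing over $k$ gives $\SB\le\int_0^\infty(1-K_n^2)\le4n\Gamma\LIN$. \qed

\subsection{Proof of Theorem~\ref{thm:reg}}\label{app:reg}

Let $U=\LIN\le\kappa$ and $L=\ln(\kappa/U)$. By \eqref{eq:vvp}, the upper $q$-quantile of $\max_iX_i^+$ is at most $f(q)=\min\{\kappa,U/q\}$. So $\SB\le\int_0^1f=U(1+L)$. Posting the price $1$ shows that $\SB\ge1$. The function $U(1+\ln(\kappa/U))$ increases on $(0,\kappa]$ and equals $1$ at $U=1/\rho$. Hence $U\ge1/\rho$, and $\SB/U\le1+L\le\rho$.

Next, let $z(q)$ be the upper $q$-quantile of $\max_iw_i$. The anonymous price $z(q)$ sells with some probability $q'\ge q$. Its revenue is at most its expected virtual welfare \citep{Mye81}, so $q'z(q)\le\int_0^{q'}f$. Since $f$ is nonincreasing, $z(q)\le\frac1q\int_0^qf$. Therefore
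\[
\FB=\int_0^1z\le\int_0^1f(q)\ln\frac1q\dd q=U\Big(1+L+\frac{L^2}2\Big)\le U\,\frac{1+\rho^2}2 .
\]
For tightness, take one agent with $z(q)=\frac1q\int_0^q\min\{\kappa,1/(\rho x)\}\dd x$. Her revenue curve $qz(q)$ is concave, her support is $[1,\kappa]$, and $U=1/\rho$. Both bounds hold with equality. \qed

\subsection{Proof of Theorem~\ref{thm:ap}}\label{app:ap}

\xhdr{The roots.}
Since $0\le a_{n,j}\le1$, the series defining $\Delta_n$ converges uniformly in $q$ and $n$, locally uniformly in $C$. So $\max_q\Delta_n(C,q)$ is continuous and strictly decreasing in $C$. For $C\in[\e,3]$,
\begin{equation}\label{eq:sign}
d_1(C)>0,\qquad d_2(C)\ge0,\qquad d_j(C)<0\quad(j\ge3).
\end{equation}
We have $\Delta_n(\e,0)=0$ and $\Delta_n(3,q)\le1-\ln3+\frac1{12}<0$. Hence the root $C_n$ is unique and lies in $[\e,3)$. Since $a_{1,j}=0$, we have $C_1=\e$. Since $a_{n,j}\to a_{\infty,j}$, we have $C_n\to C_\infty$.

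\xhdr{Upper bounding the PoDM.}
Let $m(q)=z(q)-\phi(z(q))$ be the inverse hazard rate of $F$ at $z(q)$, which is $0$ at the atom. By MHR, $m$ is nondecreasing. Put
\[
k(q)=\frac1n\sum_{i<n}(1-q)^{-i/n}=1+\sum_{j\ge1}a_{n,j}q^j .
\]
Away from the atom, $q=1-F^n$ and $k=(1-F^n)/(nF^{n-1}(1-F))$. It follows that $z$ is locally Lipschitz with $-qz'=km$ almost everywhere, and that $\phi^{(n)}(z)=z-km$.

Fix $C>1$ and $q_0\in(0,1)$. Let $q_1=q_0/C$, and write $z_1,m_1,k_1$ for the values at $q_1$. Integration by parts gives
\begin{align*}
\int_0^{q_0}(z-m)-q_0z_1
&=\int_0^{q_1}m\,(k-1)\dd q-\int_{q_1}^{q_0}m\Big(1+\frac{(q_0-q)k}q\Big)\dd q\\
&\le m_1\Big(\int_0^{q_0}(k-1)\dd q-q_0\int_{q_1}^{q_0}\frac kq\dd q\Big).
\end{align*}
The inequality uses $m\le m_1$ in the first integral and $m\ge m_1$ in the second. Add $q_0k_1m_1$ to both sides and integrate the series for $k$ term by term. The result is
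\begin{equation}\label{eq:cert}
\int_0^{q_0}(z-m)-C\,q_1(z_1-k_1m_1)\le q_0m_1\Delta_n(C,q_0),
\end{equation}
with equality when $m$ is constant. At $C=C_n$, the right side is nonpositive. Since $\SB=\sup_{q_0}\int_0^{q_0}(z-m)$, equation \eqref{eq:post} gives $\SB\le C_n\POST$.

\xhdr{Lower bounding the PoDM.}
Let $1<C<C_n$, and pick $q_0\in(0,1)$ with $\Delta_n(C,q_0)>0$. Let $F$ be a translate of the unit exponential distribution, so that $m\equiv1$. The derivative of $q(z-k)$ is $z-k-(qk)'$, which is decreasing. Choose the translation that makes it vanish at $q_1=q_0/C$. Then $\POST=q_1(z_1-k_1)>0$, and equality in \eqref{eq:cert} gives $\SB>C\POST$.

Now cap the contributions at a large $Z$. This leaves $\POST$ unchanged, since $Z\Pr[\max_iw_i\ge Z]\to0$. It changes $\SB$ by $o(1)$, so the strict inequality persists.

\xhdr{Large markets are worst.}
Let $n\ge2$ and $\eta_j=a_{n,j}/a_{\infty,j}$. Direct computation gives $\eta_1=1-\frac1n$ and $\eta_2=(1-\frac1n)(1-\frac1{5n})$. So $\zeta=\sqrt{\eta_2}$ satisfies $\eta_1\le\zeta\le1-\frac3{5n}$.

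Fix $j\ge2$, and let $P(\theta)=\theta(\theta+1)\cdots(\theta+j-1)$. Let $\bar\theta_n$ be the mean of $\theta_n$ after its law is reweighted by $P$. Then $a_{n,j+1}/a_{n,j}=(j+\bar\theta_n)/(j+1)$, also for $n=\infty$.

Since $P$ is log-concave, the ratio $P(i/n)\big/\int_{i/n}^{(i+1)/n}P$ is nondecreasing in $i$. Thus the reweighted $\theta_n$ dominates, in likelihood ratio, the reweighted $\theta_\infty$ rounded down to a multiple of $1/n$. It follows that $\bar\theta_n\ge\bar\theta_\infty-1/n$, and so
\[
\frac{\eta_{j+1}}{\eta_j}=\frac{j+\bar\theta_n}{j+\bar\theta_\infty}\ge1-\frac1{2n}\ge\zeta .
\]
We conclude that $\eta_j\le\zeta^j$ for $j\le2$ and $\eta_j\ge\zeta^j$ for $j\ge3$. By \eqref{eq:sign}, $\Delta_n(C_\infty,q)\le\Delta_\infty(C_\infty,\zeta q)\le0$ for all $q$. Hence $C_n\le C_\infty$.

\xhdr{Locating $C_\infty$.}
The coefficients $a_{\infty,1},\dots,a_{\infty,7}$ are
$\frac12,\frac5{12},\frac38,\frac{251}{720},\frac{95}{288},\frac{19087}{60480},\frac{5257}{17280}$, and the sequence is decreasing. At $C=2.9$, by \eqref{eq:sign}, the series in $\Delta_\infty$ is at most
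\[
0.0949q+0.0049q^2-0.0107q^3-0.0112q^4-0.0090q^5-0.0068q^6-0.0052q^7 .
\]
This polynomial has one positive critical point, which lies in $(0.84,0.85)$. Its value there is below $0.064<\ln2.9-1$. So $C_\infty<2.9$.

At $C=2.89$ and $q=0.8$, the first seven terms sum to more than $0.0644$. The remaining terms sum to at least $-0.31\sum_{j\ge8}0.8^j/(j(j+1))>-0.0022$. Since $0.0622>\ln2.89-1$, we have $C_\infty>2.89$. \qed

\end{document}
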